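\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\bD}{\overline{\mathcal D}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{No solitary waves on shear currents in 2-d deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two dimensional irrotational fluid of infinite depth carries no solitary waves when only one of gravity and surface tension is present. Vorticity can change this: gravity solitary waves exist if the vorticity is constant, in which case the underlying current is unbounded. For general currents, and in particular for bounded ones, the question has been open.

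We prove that a bounded current without a critical layer carries no pure gravity and no pure capillary solitary waves. There is no condition on the size, sign or decay of the vorticity, and none on the amplitude, symmetry or rate of decay of the wave. For unbounded currents we prove that a gravity solitary wave of finite energy cannot be subcritical. This threshold is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Ocean waves usually travel on a current whose speed varies with depth, so the flow beneath them is rotational. It is natural to ask which currents can carry a solitary wave, that is, a steady disturbance which vanishes at infinity.

For irrotational flows in two dimensions the answer is known. In deep water, gravity solitary waves of one sign were ruled out in \cite{Sun,Craig}, and those with sufficient algebraic decay in \cite{Hur12}. Ifrim and Tataru \cite{IT} then excluded both pure gravity and pure capillary solitary waves at critical regularity. The capillary result was carried over to finite depth in \cite{IPTT}. For gravity waves in three dimensions see the recent paper \cite{LN}.

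With vorticity, gravity waves are well understood in finite depth. Solitary waves exist on slightly supercritical currents \cite{GW,Hur08}, and Kozlov, Lokharu and Wheeler \cite{KLW} proved that there are no subcritical ones in the absence of stagnation. Much less is known in deep water. Periodic waves exist on currents whose vorticity decays with depth \cite{Hur11}. For spatially localized vorticity, Chen, Walsh and Wheeler \cite{CWW} excluded solitary waves of one sign. On the other hand, Rowan and Wan \cite{RW} constructed deep water gravity solitary waves with constant vorticity. Constant vorticity also allows pure capillary solitary waves \cite{HLTZ}. Thus the irrotational nonexistence theorems do not extend to all shear flows. We know of no earlier result which decides the question for a deep current of nonconstant vorticity.

Here we decide it for all bounded currents without a critical layer. For unbounded currents we obtain the sharp restriction on the speed of a gravity wave.

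The strategy has a parallel in \cite{IT}. There the equation is paired with the horizontal derivative of the solution, times a weight which increases on a large scale $r$. Because a certain coefficient is real, what remains is an identity between a positive quantity of size at least $c/r$ and a commutator of size $o(1/r)$. We also use a real coefficient to produce a positive quantity, and we prove the same two incompatible bounds for it. However, the velocity is no longer holomorphic. Vorticity adds a term of indefinite sign to the identity, and this term need not be small at any depth. Our main contribution is a proof of the lower bound which does not involve the size of the vorticity. It rests on the topology of level sets for a one parameter family of momentum fluxes.

\subsection{The steady Euler equations}

We work in the frame of the wave, where the undisturbed current has velocity $(U(y),0)$ for $y\le 0$. Throughout the paper we assume that
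\begin{equation}\label{U}
U \text{ is locally Lipschitz on } (-\infty,0], \qquad \inf U>0 .
\end{equation}
Up to a reflection, the second condition says that the wave speed stays away from the speeds of the current, so there is no critical layer. We fix a locally bounded Borel representative of $U'$.

The free surface $\Gamma$ is a simple curve $z(s)=x(s)+iy(s)$, parametrized by arc length, with $z'(s)=e^{i\theta}$ and
\[
x(s)\to\pm\infty,\qquad y(s)\to0 \qquad\text{as } s\to\pm\infty .
\]
The fluid domain $\Omega$ is the region below $\Gamma$. We assume that it is locally a Lipschitz domain, and that $\Gamma$ is $C^2$ if surface tension is present. Thus the surface may overhang, and gravity waves may have corners.

The velocity is $(u,v)=(\psi_y,-\psi_x)$, where the stream function $\psi\in C^1(\overline\Omega)$ is negative in $\Omega$ and vanishes on $\Gamma$. We label each streamline by its undisturbed height $\beta\le0$, and denote its vertical displacement by $w$:
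\[
\psi=\int_0^\beta U(t)\,dt,\qquad w=y-\beta .
\]
With gravity $g$ and surface tension $\sigma$, the equations are
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\Delta\psi=U'(\beta) &&\text{in }\Omega,\\
&|\nabla\psi|^2+2gy-2\sigma\theta_s=U(0)^2 &&\text{on }\Gamma .
\end{aligned}
\right.
\end{equation}
The first equation says that each streamline carries the vorticity which it has in the undisturbed current. This is the form taken by the steady Euler equations when all the fluid comes from upstream. Stagnation points and closed streamlines are allowed, provided that they obey the same law. The pressure is
\[
p=\tfrac12\big(U(\beta)^2-|\nabla\psi|^2\big)-gy .
\]

By a \emph{solitary wave} we mean a solution of \eqref{euler} with $w\not\equiv0$ and
\begin{equation}\label{decay}
w\to0,\qquad \nabla w\to0,\qquad p+gy\to0 \qquad\text{as } |z|\to\infty \text{ in }\overline\Omega .
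\end{equation}
No rate is prescribed. If $U$ is bounded, the third condition follows from the second. If $U$ has a finite limit at $-\infty$, all three follow from the convergence of the velocity to $(U(y),0)$; see Corollary~\ref{c:decay}.

\subsection{Critical speed and energy}

The speed of long gravity waves on a current is determined by the integral of Burns \cite{Burns},
\[
B=g\int_{-\infty}^0\frac{dy}{U(y)^2}\in(0,\infty].
\]
Its finite depth version is the inverse square of the Froude number. The current is called \emph{subcritical} if $B>1$. A bounded deep current has $B=\infty$, whatever the wave speed. A current $U=c+\omega|y|$ of constant vorticity has $B=g/(c\omega)$.

For unbounded currents only, we will assume that the wave has \emph{finite energy}, in the sense that
\begin{equation}\label{energy}
\int_\Omega (u-U(\beta))^2+v^2\,dx\,dy<\infty .
\end{equation}

\subsection{The non-existence results}

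Our first result concerns gravity waves.

\begin{theorem}\label{t:g}
Let $g>0$ and $\sigma=0$. A bounded current satisfying \eqref{U} carries no solitary waves.
\end{theorem}

Nothing is assumed about $U'$ at large depth, where it may oscillate or even be unbounded. By \cite{RW}, the boundedness of $U$ cannot be dropped. For general currents we have the following.

\begin{theorem}\label{t:burns}
Let $g>0$ and $\sigma=0$. If a current satisfying \eqref{U} carries a solitary wave of finite energy, then $B\le1$.
\end{theorem}

This is the deep water counterpart of the theorem in \cite{KLW}. The constant $1$ cannot be lowered, since the waves of \cite{RW} exist for $B$ slightly less than $1$.\footnote{For these small waves $\tilde\psi=\psi-\int_0^yU$ is a decaying harmonic function with $H^1$ boundary values, and $|w|\lesssim|\tilde\psi|/(1+|y|)$. Then \eqref{decay} and \eqref{energy} follow from gradient estimates and Hardy's inequality.} We do not treat the endpoint $B=1$.

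\bigskip

For capillary waves we also include finite depth $d$. In that case $U$ is a positive Lipschitz function on $[-d,0]$, and $\Omega$ lies between $\Gamma$ and the bed $\{y=-d\}$. We require $-d\le\beta\le0$, with $\beta=-d$ on the bed.

\begin{theorem}\label{t:c}
Let $g=0$ and $\sigma>0$. A bounded current satisfying \eqref{U} carries no solitary waves. The same is true in finite depth.
\end{theorem}

Thus in finite depth, vorticity can produce a pure capillary solitary wave only through a critical layer, or through fluid which does not come from upstream.

The positive quantity in our proofs is the flow force flux function $\Phi$. It was introduced in finite depth in \cite{KLW}, together with its maximum principle. The idea of measuring this flux against a whole family of shear flows is taken from Lokharu's work \cite{Lok} on the Benjamin--Lighthill conjecture. Those arguments rely on the bed, along which the flux is constant. What is new here is the monotonicity argument in Sections~\ref{s:g} and~\ref{s:c}, which controls the flux down to infinite depth. Its topological step, Lemma~\ref{l:crit}, is in the spirit of Rad\'o's classical lemma on critical points of harmonic functions.

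In the next section we construct $\Phi$ and prove the upper bound. The lower bounds are proved in the last two sections.

\section{The complex velocity and the flux function}

\subsection{The equations in complex form}

From now on $U$ and $U'$ are evaluated at $\beta$, unless another argument is shown or they are integrated over an interval. We set
\[
\D=\partial_y+i\partial_x=2i\partial_z,\qquad \bD=\partial_y-i\partial_x,\qquad V=\D\psi=u-iv=qe^{-i\theta},
\]
where $q=|\nabla\psi|$. On $\Gamma$ this agrees with the earlier meaning of $\theta$. We have $\bD\D=\Delta$. Since $\Omega$ is simply connected, a function $F$ has the form $\D f$ with $f$ real exactly when $\bD F$ is real. If $\partial_s$ and $\partial_n$ are the derivatives in the directions $e^{i\theta}$ and $ie^{i\theta}$, then
\begin{equation}\label{sn}
e^{i\theta}\D f=\partial_nf+i\partial_sf .
\end{equation}

By elliptic regularity $\psi\in W^{2,r}_{loc}(\Omega)$ for all $r<\infty$. Almost everywhere we have
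\begin{equation}\label{basic}
\D\beta=\frac VU,\qquad \D w=1-\frac VU,\qquad \bD V=U',\qquad \bD U=\frac{U'}U\,\overline V .
\end{equation}
Hence the velocity perturbation solves
\begin{equation}\label{dirac}
\bD(V-U)=-\frac{U'}{U}\,\overline{(V-U)} .
\end{equation}
As in \cite{IT}, we view this as a linear equation whose coefficient, though it depends on the solution, is real.

\begin{lemma}\label{l:Phi}
There is a real function $\Phi\in C^1(\overline\Omega)$ such that
\begin{equation}\label{Phi}
\D\Phi=(V-U)^2,\qquad \Delta\Phi=-2\frac{U'}U|\nabla\Phi| \qquad\text{in }\Omega,
\end{equation}
and
\begin{equation}\label{Phi-top}
\Phi=gy^2-2\sigma(1-\cos\theta)\qquad\text{on }\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dirac}, the function $\bD(V-U)^2=-2(U'/U)|V-U|^2$ is real. This gives $\Phi$ satisfying \eqref{Phi}, up to a constant. It extends to $\overline\Omega$ because its gradient does and $\Omega$ is locally Lipschitz. By \eqref{sn} and \eqref{euler}, along $\Gamma$ we have
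\[
\partial_s\Phi=-(q^2-U^2)\sin\theta=(2gy-2\sigma\theta_s)\sin\theta .
\]
Since $y_s=\sin\theta$, a suitable choice of the constant yields \eqref{Phi-top}.
\end{proof}

Note that $|\nabla\Phi|=U^2|\nabla w|^2$, so $\Phi$ is not constant for a solitary wave.

To see the relation with \cite{IT}, take $U$ constant and $\sigma=0$. Then $\Phi$ is harmonic, and in conformal coordinates $\alpha+i\beta$ Poisson's formula reads
\[
\Phi(-ir)=\frac g\pi\int\chi_r'(\alpha)\,y(\alpha)^2\,d\alpha,\qquad \chi_r=\arctan(\alpha/r).
\]
The right hand side is a weighted norm of the kind used there, and it is at least $c/r$. The left hand side plays the part of the commutator.

\subsection{Maximum principles}

We call a real function $G$ \emph{pseudoharmonic} in a domain if $G\in W^{2,r}_{loc}$ for some $r>2$, and $|\Delta G|\le C|\nabla G|$ with $C$ locally bounded. The following facts are classical \cite{HW,Vekua}.

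\begin{lemma}\label{l:HW}
Let $G$ be pseudoharmonic and nonconstant in a connected open set.

a) If $\nabla G(z_0)=0$, then there are $a\neq0$ and $n\ge2$ such that
\[
G(z)=G(z_0)+\Re\big(a(z-z_0)^n\big)+o(|z-z_0|^n).
\]

b) $G$ has no local maxima or minima.
\end{lemma}

Indeed, $F=\D G$ satisfies $|\bD F|\le C|F|$. The similarity principle states that such a function is locally of the form $e^fh$, with $f$ continuous and $h$ holomorphic. This gives (a), which implies (b).

By \eqref{decay}, if $\beta_0$ is sufficiently negative then $\{\beta\le\beta_0\}$ lies in a lower half-plane inside $\Omega$ on which $|\nabla w|\le\frac12$. There we have $u\ge U/2$ and $|\theta|<\pi/2$, and $(x,\beta)\in\R\times(-\infty,\beta_0]$ are $C^1$, bi-Lipschitz coordinates. We write $\Gamma_b=\{\beta=b\}$ for the streamlines in this region. Since $|\nabla\beta|=q/U$,
\begin{equation}\label{dbeta}
\partial_\beta f=\frac Uq\,\partial_nf\qquad\text{at points where }\partial_sf=0 .
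\end{equation}

\begin{lemma}\label{l:mono}
Let $H>0$ be a $C^1$ function on $\{\beta\le\beta_0\}$ which tends to zero as $|x|\to\infty$, locally uniformly in $\beta$. Assume that $\partial_\beta H\le0$ wherever $\partial_sH=0$. Then
\[
\max_{\Gamma_b}H\ge\max_{\Gamma_{\beta_0}}H,\qquad b\le\beta_0 .
\]
\end{lemma}

\begin{proof}
For $b$ in a compact interval the maxima are attained in a fixed compact set, so $b\mapsto\max_{\Gamma_b}H$ is locally Lipschitz. Where it is differentiable, its derivative equals $\partial_\beta H$ at a maximum point, and is therefore nonpositive.
\end{proof}

\subsection{The decay of the flux}

The next lemma is analogous to the commutator estimate of \cite{IT}.

\begin{lemma}\label{l:upper}
Consider a solitary wave in deep water.

a) If $U$ is bounded, then $\sup_{\Gamma_b}|\Phi|=o(1/|b|)$ as $b\to-\infty$.

b) If the wave has finite energy, then $\liminf_{b\to-\infty}|b|\sup_{\Gamma_b}|\Phi|=0$.

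\noindent In both cases $\Phi\to0$ as $|z|\to\infty$ in $\overline\Omega$.
\end{lemma}

\begin{proof}
By \eqref{decay} we have $y\to0$ and $e^{i\theta}\to1$ at both ends of $\Gamma$, so $\Phi\to0$ there. Every point of $\Omega$ is joined to $\Gamma$ by a vertical segment in $\overline\Omega$. Integrating $\nabla\Phi$ along it, we obtain
\begin{equation}\label{horiz}
\Phi\to0\quad\text{as }|x|\to\infty,\text{ uniformly in each horizontal strip}.
\end{equation}

a) By \eqref{basic}, we have $2U^2\D w-\D\Phi=U^2-V^2$, and $\bD(U^2-V^2)=2U'(\overline V-V)$ is purely imaginary. This means that
\begin{equation}\label{div}
\operatorname{div}\,(2U^2\nabla w-\nabla\Phi)=0 .
\end{equation}
At large depth $|\nabla\Phi|\le U^2|\nabla w|$. Testing \eqref{div} with $\chi^2w$, where $\chi$ is a cutoff supported there, we get
\[
\int\chi^2U^2|\nabla w|^2\le36\int U^2w^2|\nabla\chi|^2 .
\]
Let $R$ be large, let $z_0=x_0-4iR$, and set $\epsilon(R)=\sup_{y\le-R}|w|$, which tends to zero. Taking $\chi$ supported in $B(z_0,3R)$, we bound the integral of $|\nabla w|^2$ over $B(z_0,2R)$ by $C\epsilon(R)^2$. Hence there is $r\in(R,2R)$ with
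\begin{equation}\label{circle}
\int_{\partial B(z_0,r)}|\nabla w|^2\,ds\lesssim\frac{\epsilon(R)^2}R .
\end{equation}
This controls the oscillation of $\Phi$ on the circle. Since $\Phi$ is pseudoharmonic, it follows that
\[
\osc_{B(z_0,R)}\Phi\lesssim\frac{\epsilon(R)^2}{R}.
\]
We sum this over a vertical chain of such discs with geometrically increasing radii. Then $\Phi(x,y)$ has a limit $S$ as $y\to-\infty$, and
\[
|\Phi(x,y)-S|\lesssim\frac{\epsilon(|y|/4)^2}{|y|}.
\]
The limit does not depend on $x$, because any two vertical lines meet common discs with arbitrarily large $R$. Letting $x\to\infty$ and using \eqref{horiz}, we find $|S|\lesssim1/|y|$ for all large $|y|$. Thus $S=0$, and (a) follows because $y-\beta$ is bounded.

b) By \eqref{horiz}, $\sup_{\Gamma_b}|\Phi|\le\int_{\Gamma_b}|V-U|^2\,ds$. By \eqref{energy} this is an integrable function of $b\in(-\infty,\beta_0]$, which proves (b).

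In both cases $\Phi$ tends to zero uniformly on a sequence of streamlines $\Gamma_{b_n}$ with $b_n\to-\infty$. The last assertion follows from \eqref{horiz} and the maximum principle between these streamlines.
\end{proof}

\section{Gravity waves}\label{s:g}

In this section $g>0$ and $\sigma=0$. The appropriate measure of depth is
\[
\Sigma(\beta)=\int_\beta^0\frac{dt}{U(t)^2}-\frac1g ,
\]
which is eventually positive exactly when $B>1$. The lower bound for the flux is as follows.

\begin{theorem}\label{t:g-flux}
Assume that $B>1$, and consider a solitary wave for which $\Phi\to0$ at infinity. Then
\[
\liminf_{b\to-\infty}\ \Sigma(b)\max_{\Gamma_b}\Phi>0 .
\]
\end{theorem}

By \eqref{U} we have $\Sigma(b)\lesssim|b|$, so this is incompatible with both parts of Lemma~\ref{l:upper}. Hence Theorems~\ref{t:g} and~\ref{t:burns} follow.

\begin{proof}
The function $\Phi$ is nonconstant, is nonnegative on $\Gamma$ and tends to zero at infinity. By Lemma~\ref{l:HW} it is positive in $\Omega$.

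\bigskip

{\bf STEP 1.} We embed $\Phi$ in a family of fluxes. For $|\lambda|\le\frac14\inf U^2$ let
\[
U_\lambda=\sqrt{U^2+2\lambda}.
\]
This is the speed of another shear flow with the same vorticity on each streamline. We define
\[
K(\lambda,\beta)=\int_\beta^0(U_\lambda-U)^2\,dt-\frac{\lambda^2}g,\qquad G_\lambda=\Phi+2\lambda w-K(\lambda,\beta).
\]
Using \eqref{basic} and $(U_\lambda-U)^2=2U^2+2\lambda-2UU_\lambda$, we compute
\begin{equation}\label{DG}
\D G_\lambda=(V-U)^2+2\lambda\Big(1-\frac VU\Big)+(U_\lambda-U)^2\frac VU=(V-U_\lambda)^2 .
\end{equation}
Also $\bD U_\lambda=U'\overline V/U_\lambda$, so that $\Delta G_\lambda=-2(U'/U_\lambda)|\nabla G_\lambda|$. Thus $G_\lambda$ is pseudoharmonic. On the free surface it is a square,
\[
G_\lambda=g\,(y+\lambda/g)^2\qquad\text{on }\Gamma .
\]
In general $G_\lambda$ is negative at large depth. However, it cannot be negative at a critical point, for the following reason.

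\begin{lemma}\label{l:crit}
Let $G\in C(\overline\Omega)$ be pseudoharmonic in $\Omega$ and nonnegative on $\Gamma$. Assume that $G(z)+k(y)\to0$ as $|z|\to\infty$, where $k:\R\to\R$ is continuous and nonincreasing, and $k(0)<0$. Then $G\ge0$ at all its critical points in $\Omega$.
\end{lemma}

We postpone the proof. For $\lambda\ne0$ the lemma applies to $G_\lambda$ with $k(y)=K(\lambda,\min(y,0))$. Indeed, $\Phi$ and $w=y-\beta$ tend to zero, and $|\partial_\beta K|\le2|\lambda|$. Together with $G_0=\Phi>0$, this gives
\begin{equation}\label{key}
V(z)=U_\lambda(\beta(z))\quad\Longrightarrow\quad G_\lambda(z)\ge0 .
\end{equation}

\bigskip

{\bf STEP 2.} We form the upper envelope of the family. Choose $\beta_0$ as before Lemma~\ref{l:mono}, with $\Sigma(\beta_0)>0$. For $\beta\le\beta_0$ we then have $\int_\beta^0U^{-2}\,dt\lesssim\Sigma$. Since $U_\lambda=U(1+O(\lambda))$ uniformly,
\begin{equation}\label{Kll}
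\partial_\lambda^2K=2\int_\beta^0\frac{U}{U_\lambda^3}\,dt-\frac2g=2\Sigma\,(1+O(\lambda)),
\end{equation}
uniformly in $\beta\le\beta_0$. Moreover $K=\partial_\lambda K=0$ at $\lambda=0$. Fix $\lambda_0>0$ so that $\partial^2_\lambda K\ge\Sigma$ for $|\lambda|\le\lambda_0$. By \eqref{decay} we may decrease $\beta_0$ so that
\[
2|w|<\lambda_0\Sigma,\qquad |q^2-U^2|<2\lambda_0\qquad\text{in }\{\beta\le\beta_0\}.
\]
In this region we set
\[
E=\max_{|\lambda|\le\lambda_0}G_\lambda .
\]
The maximum is attained at the unique solution $\mu$ of $\partial_\lambda K(\mu,\beta)=2w$, which satisfies $|\mu|\le2|w|/\Sigma<\lambda_0$. By the implicit function theorem $E$ is $C^1$, and its gradient is that of $G_\lambda$ at $\lambda=\mu$. Since $K\ge\Sigma\lambda^2/2$,
\begin{equation}\label{E-bd}
0<\Phi\le E\le\Phi+\frac{2w^2}\Sigma .
\end{equation}
In particular $E$ is bounded and tends to zero at infinity. By \eqref{sn} and \eqref{DG},
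\begin{equation}\label{dE}
\partial_sE=-(q^2-U_\mu^2)\sin\theta,\qquad \partial_nE=(q^2+U_\mu^2)\cos\theta-2qU_\mu .
\end{equation}

\bigskip

{\bf STEP 3.} We claim that there is a constant $C$ such that
\begin{equation}\label{claim}
\partial_\beta E\le\big(1+C\Sigma^{-\frac12}\big)\frac{E}{U^2\Sigma}\qquad\text{wherever }\partial_sE=0 .
\end{equation}
By \eqref{dE}, at such a point either $q=U_\mu$ or $\theta=0$. In the first case $\partial_nE=2q^2(\cos\theta-1)\le0$, and \eqref{claim} follows from \eqref{dbeta}.

In the second case $V=q=U_\lambda$, where $\lambda=\frac12(q^2-U^2)\in(-\lambda_0,\lambda_0)$. Thus $G_\lambda\ge0$ at this point, by \eqref{key}. Expanding around the maximizer $\mu$, we obtain
\begin{equation}\label{taylor}
E\ge G_\mu-G_\lambda=\tfrac12\,\partial_\lambda^2K(\xi,\beta)\,(\lambda-\mu)^2
\end{equation}
for some $\xi$ between $\lambda$ and $\mu$. This first shows that $(\lambda-\mu)^2\le2E/\Sigma$, and hence $|\lambda|+|\mu|\lesssim\Sigma^{-1/2}$. Using this information in \eqref{Kll} and \eqref{taylor}, we improve the bound to
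\[
(\lambda-\mu)^2\le\big(1+C\Sigma^{-\frac12}\big)\frac E\Sigma .
\]
On the other hand, \eqref{dbeta} and \eqref{dE} give
\[
\partial_\beta E=\frac U{U_\lambda}(U_\lambda-U_\mu)^2=\frac{4U(\lambda-\mu)^2}{U_\lambda(U_\lambda+U_\mu)^2}\le\big(1+C\Sigma^{-\frac12}\big)\frac{(\lambda-\mu)^2}{U^2}.
\]
Since $\Sigma\ge\Sigma(\beta_0)$, the last two inequalities imply \eqref{claim} with a larger $C$.

As $\Sigma'=-U^{-2}$, the claim shows that Lemma~\ref{l:mono} applies to
\[
H=e^{-2C\Sigma^{-1/2}}\,\Sigma E .
\]
By \eqref{E-bd}, there is therefore $c>0$ such that
\[
\max_{\Gamma_b}\,(\Sigma\Phi+2w^2)\ge\max_{\Gamma_b}H\ge c,\qquad b\le\beta_0 .
\]
Since $w\to0$, the theorem follows.
\end{proof}

We still owe the topological step.

\begin{proof}[Proof of Lemma~\ref{l:crit}]
Suppose that $\nabla G(z_0)=0$ and $c:=G(z_0)<0$. Then $G$ is not constant.

We first show that $\{G<c\}$ is connected. Let $D$ be one of its components, and choose $\delta>0$ so that $D'=D\cap\{G\le c-3\delta\}$ is nonempty. This set is closed in the plane, because $G\ge0$ on $\Gamma$. It is unbounded, since otherwise $G$ would have a local minimum.

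Let $Q$ be a square centered at the origin outside which $|G+k|<\delta$. At points of $D'\setminus Q$ we have $k(y)>2\delta-c$. Hence $\{k\ge2\delta-c\}$ is a half-line $(-\infty,y_1]$, and $y_1<0$ because $k(0)<0$. We enlarge $Q$ so that it contains the compact set $\Gamma\cap\{y\le y_1\}$. Then
\[
N=\{y\le y_1\}\setminus Q
\]
is a connected subset of $\Omega$ which meets $D'$, and $G<c-\delta$ on $N$. Thus $N\subset D$. So every component of $\{G<c\}$ contains a lower half-plane, and there is only one component.

By Lemma~\ref{l:HW}(a) there are four short segments issuing from $z_0$ on which, in cyclic order, $G-c$ is negative, positive, negative and positive. We join the two negative segments by a polygonal arc in $\{G<c\}$. This produces a simple closed polygon through $z_0$ on which $G\le c$. Its interior lies in $\Omega$, which is simply connected, and contains the initial part of one of the two positive segments. Hence $G$ has a local maximum, contradicting Lemma~\ref{l:HW}(b).
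\end{proof}

\subsection{Further comments on the decay assumption}

For currents which settle to a constant speed at depth, it is enough to assume that the velocity converges. We set $U(y)=U(0)$ for $y>0$.

\begin{corollary}\label{c:decay}
If $U$ has a finite limit at $-\infty$, then Theorems~\ref{t:g} and~\ref{t:c} hold in deep water with \eqref{decay} replaced by
\[
(u,v)-(U(y),0)\to0\qquad\text{as }|z|\to\infty\text{ in }\overline\Omega .
\]
\end{corollary}

\begin{proof}
We verify \eqref{decay}. We have $|w|\lesssim|\psi-\int_0^yU|$. Integrating along vertical segments, we see that $w\to0$ as $|x|\to\infty$ in each horizontal strip, and that $w=o(|y|)$ as $y\to-\infty$, uniformly in $x$. It follows that $U(\beta)-U(y)\to0$ at infinity. Therefore $\nabla w\to0$ and $p+gy\to0$.

Next we show that $w$ is bounded. The function $w_\lambda=w-\int_\beta^0(1-U/U_\lambda)\,dt$ satisfies
\[
\D w_\lambda=1-\frac V{U_\lambda},\qquad \Delta w_\lambda=\frac{U'}{U_\lambda^3}(q^2-U_\lambda^2),
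\]
so it is pseudoharmonic. For $\lambda>0$ it tends to $-\infty$ as $y\to-\infty$, and the maximum principle gives $w_\lambda\le\sup_\Gamma|y|$. Letting $\lambda\downarrow0$ bounds $w$ from above. Negative values of $\lambda$ bound it from below.

Finally, by \eqref{div}, $w$ solves a linear, uniformly elliptic equation in divergence form in some half-plane $\{y<-d\}$. For $\epsilon>0$ extend $f=(|w|-\epsilon)_+$ from this half-plane by zero. Outside a large disc centered at $-id$, $f$ is a bounded subsolution which vanishes on half of each concentric annulus. Let $m(R)$ be its maximum on the circle of radius $R$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\[
m(R)\le\kappa\max\{m(R/2),m(2R)\}
\]
with $\kappa<1$ independent of $R$. Hence $\limsup_{R\to\infty}m(R)=0$. As $\epsilon$ is arbitrary, $w\to0$ at infinity.
\end{proof}

\section{Capillary waves}\label{s:c}

Now let $g=0$ and $\sigma>0$, and let $U$ be bounded. By \eqref{Phi-top}, $\Phi\le0$ on $\Gamma$.

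The finite depth case of Theorem~\ref{t:c} is short. On the bed $v=0$, so \eqref{Phi} gives
\[
\Phi_x=0,\qquad \Phi_y=(u-U)^2\ge0 .
\]
The proof of \eqref{horiz} still applies, so $\Phi=0$ on the bed, and then $\Phi<0$ in $\Omega$ by Lemma~\ref{l:HW}. The coefficient $U'/U$ in \eqref{Phi} is bounded, so Hopf's lemma yields $\Phi_y<0$ on the bed. This is a contradiction.

In deep water we need a new family of fluxes, which we obtain from the rotation invariance of the capillary problem. By \eqref{basic} the function $\bD\big(i(V^2-U^2)\big)=4U'v$ is real. Hence there is a real function $\Pi$, the flux of vertical momentum, with
\begin{equation}\label{Pi}
\D\Pi=i(V^2-U^2),\qquad\Delta\Pi=4U'v .
\end{equation}
On $\Gamma$ we have $\partial_s\Pi=(q^2-U^2)\cos\theta=2\sigma\theta_s\cos\theta$, so we can normalize $\Pi=2\sigma\sin\theta$ there. In this section we set
\[
\Sigma(\beta)=\int_\beta^0U(t)^2\,dt-\sigma,\qquad A=2\Sigma-\Phi+i\Pi .
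\]
Then
\begin{equation}\label{A}
\D\Sigma=-UV,\qquad\D\,\Re A=-(V^2+U^2),\qquad A=-2\sigma e^{-i\theta}\ \text{ on }\Gamma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:c} in deep water]
Suppose that a solitary wave exists. By Lemmas~\ref{l:HW} and~\ref{l:upper}, we have $\Phi<0$ in $\Omega$.

\bigskip

{\bf STEP 1.} We show that $\Pi\to0$ at infinity. Since $|\nabla\Pi|\lesssim|\nabla w|$, the argument for \eqref{horiz} gives this in each horizontal strip. Fix $d$ so that $u\ge U/2$ in the half-plane $\{y\le-d\}\subset\Omega$. As $\Pi_y=2uv$, \eqref{Pi} shows that $\Pi$ is pseudoharmonic there. For $z_0=x_0-4iR$, we then obtain from \eqref{circle} and the Cauchy--Schwarz inequality that
\[
\osc_{B(z_0,R)}\Pi\lesssim\epsilon(R)\to0 .
\]
It thus suffices to control the average $\overline\Pi(y)$ of $\Pi(\cdot,y)$ over $|x-x_0|<R$, at $y=-4R$. By \eqref{A} we have $\Pi_y=\partial_x\Re A$. Also $\Re A=2\Sigma(y)+O(|w|+|\Phi|)$. Therefore
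\[
|\overline\Pi(-4R)|\le|\overline\Pi(-d)|+\frac CR\int_{-4R}^{-d}\sup_x\,(|w|+|\Phi|)\,dy .
\]
Both terms tend to zero as $R\to\infty$, uniformly in $x_0$. For the first one this holds because $\Pi(\cdot,-d)$ is continuous and vanishes at infinity.

\bigskip

{\bf STEP 2.} For $|\gamma|<\pi$ we define
\[
G_\gamma=\Re(e^{i\gamma}A)-2\Sigma=-\Phi\cos\gamma-\Pi\sin\gamma-2(1-\cos\gamma)\Sigma .
\]
From \eqref{Pi}, \eqref{A} and \eqref{basic} we compute
\begin{equation}\label{DGc}
\D G_\gamma=-e^{i\gamma}(V-Ue^{-i\gamma})^2,\qquad\Delta G_\gamma=2\frac{U'}U|\nabla G_\gamma| .
\end{equation}
On $\Gamma$ we have $G_\gamma=2\sigma(1-\cos(\theta-\gamma))\ge0$. The function $\Sigma$ is Lipschitz, and $\Phi$, $\Pi$ and $w$ tend to zero at infinity. So for $\gamma\ne0$, Lemma~\ref{l:crit} applies with $k(y)=2(1-\cos\gamma)\Sigma(\min(y,0))$. Together with $G_0=-\Phi>0$, this gives
\begin{equation}\label{key-c}
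V(z)=U(\beta(z))\,e^{-i\gamma}\quad\Longrightarrow\quad G_\gamma(z)\ge0 .
\end{equation}

\bigskip

{\bf STEP 3.} Choose $\beta_0$ as before Lemma~\ref{l:mono}, with $\Sigma(\beta_0)>0$. In $\{\beta\le\beta_0\}$ we have $\Re A>2\Sigma>0$. The envelope of the family is
\[
E=|A|-2\Sigma ,
\]
and it is attained at $\mu=-\arg A\in(-\pi/2,\pi/2)$. It is a $C^1$ function, and
\begin{equation}\label{E-c}
0<-\Phi\le E\le-\Phi+\frac{\Pi^2}{4\Sigma}.
\end{equation}
By \eqref{sn} and \eqref{DGc},
\[
\partial_sE=(q^2-U^2)\sin(\theta-\mu),\qquad\partial_nE=2qU-(q^2+U^2)\cos(\theta-\mu).
\]
Consider a point where $\partial_sE=0$. Since $|\theta-\mu|<\pi$, either $\theta=\mu$ or $q=U$. In the first case $\partial_nE=-(q-U)^2\le0$. In the second case \eqref{key-c} applies with $\gamma=\theta$, and by \eqref{dbeta} we get
\[
E\ge E-G_\theta=|A|\big(1-\cos(\theta-\mu)\big)\ge2\Sigma\big(1-\cos(\theta-\mu)\big)=\frac\Sigma{U^2}\,\partial_\beta E .
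\]
As $\Sigma'=-U^2$, in both cases $\partial_\beta(\Sigma E)\le0$. By Lemma~\ref{l:mono}, $\max_{\Gamma_b}\Sigma E$ stays above a positive constant as $b\to-\infty$.

On the other hand, \eqref{E-c} gives $\Sigma E\lesssim|\beta||\Phi|+\Pi^2$. This tends to zero uniformly as $\beta\to-\infty$, by Lemma~\ref{l:upper}(a) and Step 1. The contradiction completes the proof.
\end{proof}

\end{document}
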